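\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

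\begin{document}

\title[Complexes of bimodules \& Ringel self-duality]{From complexes of bimodules to Ringel self-dual algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutting the weights of a quasi-hereditary algebra into two parts produces two smaller quasi-hereditary algebras and a two-term complex of bimodules. It is shown that these data determine the algebra up to equivalence, that every such complex occurs, and that Ringel duality replaces the complex by its vector space dual. This leads to a general criterion for Ringel self-duality and to a construction of all Ringel self-dual algebras. For self-dualities reversing a total order, over an algebraically closed field, the Euler matrices that occur are exactly the unitriangular integer matrices in a split orthogonal group.
\end{abstract}

\maketitle

\section{Introduction}

In a block of the Bernstein--Gelfand--Gelfand category $\mathcal O$, the modules with a Verma flag and the modules with a dual Verma flag form equivalent exact categories \cite{Soe98}. In the language of quasi-hereditary algebras, the block is equivalent to its Ringel dual \cite{Rin91}. The Schur algebras $S(n,r)$ with $n\geq r$ have the same symmetry \cite{Don93}. Ringel self-duality has since been studied family by family, for instance for other Schur algebras \cite{EH02}, for parabolic category $\mathcal O$ \cite{CM17} and for hereditary algebras \cite{Cru26}.

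The theory of bocses suggests a general approach. Up to Morita equivalence, a quasi-hereditary algebra and its Ringel dual are the right and the left algebra of one directed bocs \cite{KKO14}, and directed bocses correspond bijectively to homological exact Borel subalgebras \cite{BKK20}. So one may expect Ringel self-duality to be a self-duality of the underlying coring. Brzezi\'nski, Conde, Koenig and K\"ulshammer have shown that it is not \cite{BCKK26}: self-dual corings are Frobenius corings, and a regular exact Borel subalgebra gives a Frobenius extension only when the algebra is semisimple. They point out that neither a general criterion for Ringel self-duality nor a structural description of this symmetry is available.

The purpose of this article is to provide both. The object that is self-dual turns out to be a complex of bimodules linking the lower half of the weights with the upper half. Let $\Lambda$ be quasi-hereditary and let $\Lambda e\Lambda$ belong to a heredity chain. Put $A=\Lambda/\Lambda e\Lambda$, let $T$ be the characteristic tilting module of $e\Lambda e$ and let $C$ be the Ringel dual of $e\Lambda e$. The canonical map from the induced to the coinduced module,
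\[\Lambda e\otimes_{e\Lambda e}T\longrightarrow \Hom_{e\Lambda e}(e\Lambda,T),\]
defines an object $G$ in the derived category of $A$-$C$-bimodules, with cohomology in degrees $0$ and $1$. The first step, Theorem \ref{gluing}, shows that $(A,C,G)$ determines $\Lambda$ and that \emph{every} such triple occurs. In particular, no filtration condition is imposed on $G$. The second step, Theorem \ref{ringel}, shows that the Ringel dual of $\Lambda$ belongs to $(C,A,D(G[1]))$. Both results are proved in a more general form, which allows for a set of incomparable weights between the two parts.

The main result, Theorem \ref{main}, characterises and constructs all Ringel self-dual algebras. When there are no middle weights, they correspond to the complexes $G$ over $C=A$ that are isomorphic to $D(G[1])$ up to an automorphism of $A$. In general they correspond to Lagrangians in a self-dual complex of $A$-$A$-bimodules. Two applications follow, for totally ordered weights and algebraically closed fields. Theorem \ref{halves} determines the algebras that occur as the lower half of a Ringel self-dual algebra. There is no obstruction for an even number of weights, and exactly a parity obstruction for an odd number. Theorem \ref{euler} determines the Euler matrices of Ringel self-dual algebras. For a given algebra the criterion is an isomorphism problem, not a numerical test. Example \ref{pencil} shows that the dimensions of extension groups between standard modules and between costandard modules cannot decide it.

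Special cases of the first step are classical. Adding one maximal weight is the construction of Parshall and Scott \cite{PS88}, see also \cite{MV87}. Adding one minimal weight has been described by Dlab and Ringel \cite{DR89}. Efimov \cite{Efi17} has glued highest weight categories along standardly filtered bimodules. The proofs below use gluing of dg categories as in \cite{KL15}, and the interpretation of Ringel duality as passage to the dual exceptional sequence, which underlies the work of Bodzenta and K\"ulshammer \cite{BK18}. The notion of a Lagrangian is borrowed from algebraic surgery \cite{Ran80}.
\bigskip

{\em Notation.}
Throughout, $\Bbbk$ is a field and $D=\Hom_\Bbbk(-,\Bbbk)$. Algebras are finite dimensional and split over $\Bbbk$, and the zero algebra is allowed. Modules are left modules. We write $\cD(A)$ and $\cD(A,C)$ for the bounded derived categories of finite dimensional $A$-modules and $A$-$C$-bimodules. Superscripts as in $\cD^{[0,1]}$ restrict the degrees of cohomology. We put $\Hom^m(X,Y)=\Hom(X,Y[m])$ and $\Hom^*=\bigoplus_m\Hom^m$. The bimodule $X$ with actions twisted by algebra isomorphisms $\alpha$ and $\gamma$ is denoted by ${}_\alpha X_\gamma$. For a dg algebra $\Gamma$, the category of perfect dg modules is $\per\Gamma$. A \emph{standard equivalence} is a composite of equivalences given by derived tensor products with dg bimodules, and of their inverses; see \cite{Kel94}.

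\section{Bimodules and triangular algebras}

This section introduces gluing data and computes their duals inside a triangular dg algebra. Here $A$ and $C$ are algebras of finite global dimension, and $S$ is a product of finitely many copies of $\Bbbk$. Then $A\otimes_\Bbbk C^{\op}$ has finite global dimension, too.

\begin{defn}\label{datum}
A \emphbf{gluing datum} $\fG=(A,S,C,U,V,G,\mu)$ consists of objects $U\in\cD(A,S)$, $V\in\cD(S,C)$, $G\in\cD(A,C)$ and a morphism $\mu\colon U\otimes_SV\to G$ in $\cD(A,C)$. An \emphbf{isomorphism} $\fG\to\fG'$ consists of algebra isomorphisms $\alpha\colon A\to A'$, $\sigma\colon S\to S'$, $\gamma\colon C\to C'$ and isomorphisms
\[f\colon U\to{}_\alpha U'_\sigma,\qquad g\colon V\to{}_\sigma V'_\gamma,\qquad h\colon G\to{}_\alpha G'_\gamma\]
such that $h\circ\mu=\mu'\circ(f\otimes g)$.

Put $K=U\otimes_SV$ and choose an exact triangle
\[L\xrightarrow{\ \ell\ }K\xrightarrow{\ \mu\ }G\longrightarrow L[1].\]
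The datum is \emphbf{admissible} if $U,V\in\cD^{[0,1]}$, $G\in\cD^{\geq0}$ and $L\in\cD^{\leq2}$. Its \emphbf{dual} is
\[\fG^*=\bigl(C,\ S,\ A,\ D(V[1]),\ D(U[1]),\ D(L[2]),\ D(\ell[2])\bigr),\]
where $D(K[2])$ is identified with $D(V[1])\otimes_SD(U[1])$.
\end{defn}

The dual is well defined up to isomorphism. Replacing $\mu$ by $-\mu$ gives an isomorphic datum, so sign conventions for shifts and cones will play no role.

\begin{rmk}\label{twopart}
If $S=0$, then $K=0$ and $L=G[-1]$. The datum is just a triple $(A,C,G)$. It is admissible if and only if $G\in\cD^{[0,1]}(A,C)$, and its dual is $(C,A,D(G[1]))$. Up to isomorphism, such a $G$ amounts to two bimodules $H^0$ and $H^1$ and an orbit of their automorphism groups on $\Ext^2_{A\otimes C^{\op}}(H^1,H^0)$.
\end{rmk}

Represent $U,V,G$ by bounded complexes of finite dimensional bimodules and $\mu$ by a chain map. This is possible, for instance by taking $U$ and $V$ to be complexes of projective bimodules. We obtain a finite dimensional dg algebra
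\[\Gamma=\begin{pmatrix}A&U&G\\0&S&V\\0&0&C\end{pmatrix}\]
with diagonal idempotents $e_-,e_0,e_+$. It is called a \emphbf{realisation} of $\fG$.

\begin{lem}\label{zigzag}
Realisations of isomorphic gluing data are connected by a chain of quasi-isomorphisms of dg algebras of this shape. After identifying the diagonal entries by $\alpha,\sigma,\gamma$, these quasi-isomorphisms are the identity on the diagonal.
\end{lem}

\begin{proof}
Replacing $U$ and $V$ by projective resolutions and $G'$ by an injective resolution changes the two realisations by quasi-isomorphisms. Now $f,g,h$ are represented by chain maps, and the chain maps $h\circ\mu$ and $\mu'\circ(f\otimes g)$ from $U\otimes_SV$ to $G'$ are homotopic. The map $h$ is a quasi-isomorphism from the first realisation to the one given by $(U,V,G',h\circ\mu)$. The maps $f$ and $g$ give a quasi-isomorphism from the realisation given by $(U,V,G',\mu'\circ(f\otimes g))$ to the second one.

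A homotopy is a chain map from $U\otimes_SV$ to the path object $G'\oplus G'\oplus G'[-1]$ of $G'$. It defines a further realisation, and the two projections onto $G'$ are quasi-isomorphisms from it to the two intermediate realisations.
\end{proof}

Gluing data arise from triples of objects. Let $\Gamma$ be any dg algebra with finite dimensional total cohomology. Let $X_-$, $X_0$, $X_+$ be dg bimodules over $(\Gamma,A)$, $(\Gamma,S)$, $(\Gamma,C)$ that are perfect over $\Gamma$. Replace them by quasi-isomorphic bimodules that are homotopically projective over $\Gamma$. Then
\[U=\Hom_\Gamma(X_-,X_0),\qquad V=\Hom_\Gamma(X_0,X_+),\qquad G=\Hom_\Gamma(X_-,X_+),\]
together with the composition map $\mu$, form a gluing datum $\cE(X_-,X_0,X_+)$. By associativity of composition, it does not depend on the replacements up to isomorphism. It is also invariant under standard equivalences, since these induce quasi-isomorphisms of Hom-complexes that respect composition and the bimodule structures.

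From now on $\Gamma$ is a realisation of $\fG$. Dg modules over $\Gamma$ are written as columns $(N_-,N_0,N_+)$, and the three \emph{positions} are ordered by $-<0<+$. A complex over $A$, $S$ or $C$ is regarded as a dg $\Gamma$-module concentrated in the corresponding position.

\begin{lem}\label{positions}
\begin{enumerate}[(i)]
\item The three functors $\Gamma e_\bullet\Lot-$ from $\cD(A)$, $\cD(S)$, $\cD(C)$ to $\per\Gamma$ are fully faithful, and their images generate $\per\Gamma$. There are no non-zero morphisms from the image of a later one to the image of an earlier one.
\item Placing a complex in its position defines three fully faithful functors from $\cD(A)$, $\cD(S)$, $\cD(C)$ to $\per\Gamma$. There are no non-zero morphisms from an earlier position to a later one.
\end{enumerate}
\end{lem}

\begin{proof}
For every dg module $N$ there is an adjunction isomorphism
\begin{equation}\label{adjunction}
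\RHom_\Gamma(\Gamma e_\bullet\Lot M,N)\cong\RHom_{e_\bullet\Gamma e_\bullet}(M,e_\bullet N).
\end{equation}
This gives (i), because $\Gamma$ is upper triangular. For $M$ placed in position $\bullet$, the cone of $\Gamma e_\bullet\Lot M\to M$ is concentrated in earlier positions. By induction, a dg module with finite dimensional cohomology concentrated in positions at most $\bullet$ lies in the thick subcategory generated by the $\Gamma e_{\bullet'}$ with $\bullet'\leq\bullet$. Now (ii) follows from \eqref{adjunction}.
\end{proof}

Let $Y_+=C$, $Y_0=S$ and $Y_-=DA$ be placed in their positions. These are bimodules over $(\Gamma,C)$, $(\Gamma,S)$ and $(\Gamma,A)$, respectively.

\begin{prop}\label{dualdatum}
There are isomorphisms $\cE(\Gamma e_-,\Gamma e_0,\Gamma e_+)\cong\fG$ and $\cE(Y_+,Y_0,Y_-)\cong\fG^*$ that are the identity on $A$, $S$ and $C$.
\end{prop}

\begin{proof}
The first isomorphism is clear. For the second one let $c\colon Y_+\to Y_0\otimes_SV[1]$ be the connecting morphism of the exact sequence of $\Gamma$-$C$-bimodules
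\[0\longrightarrow(0,V,0)\longrightarrow(0,V,C)\longrightarrow Y_+\longrightarrow0.\]
The middle term is the quotient of $\Gamma e_+$ by $(G,0,0)$. Neither of these two modules has a non-zero morphism to a shift of $Y_0$. Hence composition with $c$ is an isomorphism
\[D(V[1])\cong\RHom_\Gamma(Y_0\otimes_SV[1],Y_0)\longrightarrow\RHom_\Gamma(Y_+,Y_0).\]
By associativity, this isomorphism identifies the composition map of $\cE(Y_+,Y_0,Y_-)$ with
\[D(V[1])\otimes_S\RHom_\Gamma(Y_0,Y_-)\cong\RHom_\Gamma(Y_0\otimes_SV[1],Y_-)\xrightarrow{\ c^*\ }\RHom_\Gamma(Y_+,Y_-).\]
Since $\RHom_\Gamma(-,Y_-)\cong D(A\Lot_\Gamma-)$, it remains to compute $A\Lot_\Gamma Y_0$ and $A\Lot_\Gamma c$.

A dg module $N$ with $N_+=0$ fits into a natural exact sequence
\[0\to\Gamma e_-\otimes_A(U\otimes_SN_0)\to(\Gamma e_-\otimes_AN_-)\oplus(\Gamma e_0\otimes_SN_0)\to N\to0.\]
The tensor products here agree with the derived ones. Moreover $A\Lot_\Gamma\Gamma e_-=A$ and $A\Lot_\Gamma\Gamma e_0=0$. Therefore, naturally in $N$,
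\begin{equation}\label{coneformula}
A\Lot_\Gamma N\cong\cone(U\otimes_SN_0\to N_-).
\end{equation}
In particular $A\Lot_\Gamma Y_0\cong U[1]$, and $\RHom_\Gamma(Y_0,Y_-)\cong D(U[1])$.

The morphism $c$ is the composite of the connecting morphism $\partial\colon Y_+\to(G,V,0)[1]$ of the sequence $0\to(G,V,0)\to\Gamma e_+\to Y_+\to0$ with the shift of the projection $\pi\colon(G,V,0)\to(0,V,0)$. As $A\Lot_\Gamma\Gamma e_+=0$, the morphism $A\Lot_\Gamma\partial$ is an isomorphism. By \eqref{coneformula}, $A\Lot_\Gamma\pi$ is the canonical morphism $\cone(\mu)\to K[1]$. Thus $A\Lot_\Gamma c$ is identified with $\pm\ell[2]\colon L[2]\to K[2]$, as required.
\end{proof}

\section{Gluing quasi-hereditary algebras}

We use the definition of a quasi-hereditary algebra $\Lambda$ from \cite[Definition 3.1]{BKK20}. There are standard modules $\Delta(i)$, indexed by the set $I$ of simple modules, and a total order on $I$ with the following properties: $\End_\Lambda(\Delta(i))=\Bbbk$; a non-zero homomorphism $\Delta(i)\to\Delta(j)$ forces $i\leq j$; a non-zero group $\Ext^1_\Lambda(\Delta(i),\Delta(j))$ forces $i<j$; and $\Lambda$ lies in the category $\cF(\Delta)$ of modules filtered by standard modules. The elements of $I$ are called weights. The standard modules are part of the structure, but the order is not.

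Two quasi-hereditary algebras are \emphbf{equivalent} if there is a Morita equivalence matching their standard modules. A triangle equivalence of derived categories matching the standard modules suffices for this. Indeed, it restricts to an equivalence of the categories $\cF(\Delta)$ that preserves $\Ext^1$, and the projective modules are the Ext-projective objects of $\cF(\Delta)$.

The following facts can be found in \cite{CPS88,PS88,Rin91,DR92}.
\begin{enumerate}[(F1)]
\item The algebra $\Lambda$ has finite global dimension, and the $\Delta(i)$ form a full exceptional sequence in $\cD(\Lambda)$. The costandard modules satisfy $\Ext^m_\Lambda(\Delta(i),\nabla(j))=\Bbbk$ for $i=j$ and $m=0$, and these groups vanish otherwise. The algebra $\Lambda^{\op}$ is quasi-hereditary with standard modules $D\nabla(i)$.
\item Let $T$ be the characteristic tilting module, that is, the basic module whose indecomposable summands are the indecomposable Ext-injective objects of $\cF(\Delta)$. It has $|I|$ summands, and it is filtered by costandard modules. The Ringel dual $R(\Lambda)=\End_\Lambda(T)^{\op}$ is quasi-hereditary for the opposite order. The equivalence $\RHom_\Lambda(T,-)$ sends $\nabla(i)$ to its $i$-th standard module, and its standard right modules are the $\Hom_\Lambda(\Delta(i),T)$. Moreover, $R(R(\Lambda))$ is equivalent to $\Lambda$, compatibly with the weights.
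\item Let $e$ be an idempotent corresponding to a final segment of $I$. Then $\Lambda/\Lambda e\Lambda$ and $e\Lambda e$ are quasi-hereditary. Inflation and $\Lambda e\Lot_{e\Lambda e}-$ are fully faithful on bounded derived categories and send standard modules to standard modules. The $e\Lambda e$-module $e\Lambda$ is filtered by standard modules.
\end{enumerate}

We need a way of recognising quasi-hereditary algebras inside triangulated categories. Criteria of this kind go back to \cite{Bez03} and are developed in \cite{BB26}. We include a proof of the version used here.

\begin{lem}\label{recognition}
Let $\Gamma$ be a finite dimensional dg algebra, and let $\Delta(i),\nabla(i)\in\per\Gamma$, for $1\leq i\leq n$, satisfy the following conditions.
\begin{enumerate}[(a)]
\item The $\Delta(i)$ generate $\per\Gamma$. Moreover, $\Hom^*(\Delta(i),\Delta(i))=\Bbbk$, and $\Hom^*(\Delta(i),\Delta(j))=0$ for $i>j$.
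\item $\Hom^m(\Delta(i),\nabla(j))$ is $\Bbbk$ for $i=j$ and $m=0$, and is zero otherwise.
\item $\Hom^m(\Delta(i),\Delta(j))=0=\Hom^m(\nabla(i),\nabla(j))$ for all $i,j$ and all $m<0$.
\end{enumerate}
Then there are a quasi-hereditary algebra $\Lambda$ and a standard equivalence $\per\Gamma\to\cD(\Lambda)$ sending the $\Delta(i)$ and the $\nabla(i)$ to the standard and the costandard modules.
\end{lem}

\begin{proof}
By (a) and (b), the $\nabla(i)$ form the dual exceptional sequence. This sequence is determined by (b) and is again full \cite{Bon89}. The category has a Serre functor $\mathbb S$ \cite{BoK89}. Put $E(i)=\mathbb S^{-1}\nabla(i)$. Then $\Hom^m(E(i),\Delta(j))$ is $\Bbbk$ for $i=j$ and $m=0$, and is zero otherwise. Every object $X$ is an iterated extension of layers, one for each $j$, that are direct sums of shifts of $E(j)$. Applying $\Hom^*(-,\Delta(j))$ shows that $E(j)[m]$ occurs $\dim\Hom^m(X,\Delta(j))$ times.

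Starting with $P_i^i=\Delta(i)$, define $P_i^j$ for $j=i+1,\dots,n$ by the universal extension
\[\Delta(j)^{r}\longrightarrow P_i^j\longrightarrow P_i^{j-1}\longrightarrow\Delta(j)^r[1],\qquad r=\dim\Hom^1(P_i^{j-1},\Delta(j)).\]
By (a) and induction, $\Hom^1(P_i^j,\Delta(l))=0$ for $l\leq j$. The object $P=\bigoplus_iP_i^n$ generates $\per\Gamma$ and is an iterated extension of the $\Delta(j)$. By (c), we have $\Hom^m(P,\Delta(j))=0$ for $m<0$ as well as for $m=1$.

Let $\mathcal X$ be the extension closure of the $E(j)$, and let $\mathcal Y$ be that of the $E(j)[m]$ with $m\geq2$. We have just seen that $P$ is an iterated extension of objects of $\mathcal X$ and $\mathcal Y$. By (c), $\Hom(\mathcal Y,\mathcal X[1])=0$. So the factors can be reordered, and there is a triangle $P''\to P\to P'\to P''[1]$ with $P''\in\mathcal Y$ and $P'\in\mathcal X$. Its first map vanishes, since $\Hom(E(i)[m],\Delta(j))=0$ for $m\geq2$. Thus $P$ is a direct summand of $P'$, and $\Hom^m(P,\Delta(j))=0$ for all $m\neq0$.

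It follows that $P$ is a tilting object. By \cite{Kel94} it gives a standard equivalence $\per\Gamma\to\per\Lambda$, where $\Lambda=\End(P)^{\op}$. The images of the $\Delta(i)$ are modules that filter $\Lambda$. Comparing Grothendieck groups shows that $\Lambda$ has $n$ simple modules. By (a), $\Lambda$ is quasi-hereditary with these standard modules; compare \cite[Theorem 2]{DR92}. Hence $\per\Lambda=\cD(\Lambda)$, and (b) identifies the costandard modules.
\end{proof}

\begin{defn}
A \emphbf{cut} of $\Lambda$ is a partition $(I_-,I_0,I_+)$ of $I$, with possibly empty parts, such that $\Ext^*_\Lambda(\Delta(i),\Delta(j))=0$ whenever $i$ lies in a later part than $j$, and whenever $i\neq j$ both lie in $I_0$. The \emphbf{frame} of a cut consists of the following three modules:
\begin{itemize}
\item the direct sum $X_-$ of the indecomposable Ext-projective objects of $\cF(\Delta(i)\mid i\in I_-)$,
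\item the direct sum $X_0$ of the $\Delta(i)$ with $i\in I_0$,
\item the direct sum $X_+$ of the indecomposable Ext-injective objects of $\cF(\Delta(i)\mid i\in I_+)$.
\end{itemize}
They are regarded as bimodules, with $A$, $S$, $C$ the opposites of their endomorphism algebras. The \emphbf{gluing datum of the cut} is $\cE(X_-,X_0,X_+)$.
\end{defn}

The total order can be chosen so that $I_-<I_0<I_+$. Thus (F2) and (F3) apply. They show that $A$ is the basic algebra of the quasi-hereditary quotient with weights $I_-$, and that its standard modules are the $\Hom_\Lambda(X_-,\Delta(i))$. If $e$ corresponds to $I_+$ and $T$ is the characteristic tilting module of $e\Lambda e$, then $X_+=\Lambda e\otimes_{e\Lambda e}T$. So $C=R(e\Lambda e)$, with standard right modules $\Hom_\Lambda(\Delta(i),X_+)$. Finally, $S=\Bbbk^{I_0}$.

From now on, the algebras $A$ and $C$ in a gluing datum are basic and quasi-hereditary, and isomorphisms of gluing data are required to respect their standard modules.

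Let $\fG$ be such a datum and let $\Gamma$ be a realisation. Let $I_-$, $I_0$, $I_+$ index the simple modules of $A$, $S$, $C$. Order their union so that $I_-<I_0<I_+$, using on $I_-$ the order of $A$ and on $I_+$ the opposite of the order of $C$. Put
\[\begin{array}{lll}
M(i)=\Delta_A(i),&N(i)=\nabla_A(i)&\text{for }i\in I_-,\\
M(i)=L_S(i),&N(i)=L_S(i)&\text{for }i\in I_0,\\
M(i)=\RHom_{C^{\op}}(\Delta_{C^{\op}}(i),C),\quad&N(i)=\Delta_C(i)\quad&\text{for }i\in I_+,
\end{array}\]
where $L_S(i)$ is the simple $S$-module. For $i\in I_\bullet$ let $\Delta(i)=\Gamma e_\bullet\Lot M(i)$, and let $\nabla(i)$ be $N(i)$ placed in position $\bullet$.

\begin{prop}\label{admissible}
These objects satisfy conditions (a) and (b) of Lemma \ref{recognition}. They satisfy (c) if and only if $\fG$ is admissible.
\end{prop}

\begin{proof}
Within each of $\cD(A)$, $\cD(S)$, $\cD(C)$, the $M(i)$ and $N(i)$ satisfy (a), (b) and (c). For $A$ this is (F1), and for $S$ it is clear. For $C$ it follows from (F1), because $\RHom_{C^{\op}}(-,C)$ is a duality and
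\[\RHom_C(M(i),\Delta_C(j))\cong\Delta_{C^{\op}}(i)\Lot_C\Delta_C(j)\cong D\RHom_C(\Delta_C(j),\nabla_C(i)).\]
Lemma \ref{positions} and \eqref{adjunction} now give (a) and (b). They also reduce (c) to the case where $i$ and $j$ lie in different parts.

Each $\Gamma e_\bullet$ is an iterated extension of the $\Delta(i)$ with $i\in I_\bullet$. So if there are no morphisms of negative degree between the $\Delta(i)$, then $U,V,G\in\cD^{\geq0}$. Conversely, suppose $U,V,G\in\cD^{\geq0}$. Projective resolutions show that, for $i\in I_-$, the object $\Delta(i)$ is an iterated extension of summands of objects $\Gamma e_-[m]$ with $m\geq0$. For $i\in I_+$ it is an iterated extension of summands of objects $\Gamma e_+[m]$ with $m\leq0$. For $i\in I_0$ it is a summand of $\Gamma e_0$. Hence there are no morphisms of negative degree from an earlier part to a later one.

The same argument applies to the $\nabla(i)$, with $(Y_+,Y_0,Y_-)$ in place of $(\Gamma e_-,\Gamma e_0,\Gamma e_+)$. Here one uses projective resolutions of the $\Delta_C(i)$ and injective resolutions of the $\nabla_A(i)$. By Proposition \ref{dualdatum}, there are no morphisms of negative degree between the $\nabla(i)$ if and only if $D(V[1])$, $D(U[1])$ and $D(L[2])$ lie in $\cD^{\geq0}$. This means that $U,V\in\cD^{\leq1}$ and $L\in\cD^{\leq2}$.
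\end{proof}

\begin{thm}\label{gluing}
Sending a cut to its gluing datum is a one-to-one correspondence between
\begin{enumerate}[(1)]
\item equivalence classes of quasi-hereditary algebras with a cut, and
\item isomorphism classes of admissible gluing data.
\end{enumerate}
In particular, quasi-hereditary algebras with a cut satisfying $I_0=\emptyset$ correspond to triples $(A,C,G)$, where $A$ and $C$ are arbitrary basic quasi-hereditary algebras and $G$ is an arbitrary object of $\cD^{[0,1]}(A,C)$.
\end{thm}

\begin{proof}
An equivalence respecting cuts sends frames to frames. So the isomorphism class of the gluing datum is an invariant.

Let $\Lambda$ have a cut with frame $(X_-,X_0,X_+)$. Replace the three bimodules by finite projective bimodule resolutions and let $X$ be their direct sum. The Hom-complexes between them give a realisation $\Gamma$ of the gluing datum, which is a dg subalgebra of $\End_\Lambda(X)^{\op}$. The inclusion is a quasi-isomorphism. Indeed, each $X_\bullet$ has no higher self-extensions by (F2) and (F3), and the entries below the diagonal are acyclic by the definition of a cut. As $X$ generates $\cD(\Lambda)$, the functor
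\begin{equation}\label{model}
X\Lot_\Gamma-\colon\per\Gamma\longrightarrow\cD(\Lambda)
\end{equation}
is an equivalence \cite{Kel94}.

For $i\in I_\bullet$, the standard module $\Delta_\Lambda(i)$ lies in the thick subcategory generated by $X_\bullet$, and $\RHom_\Lambda(X_\bullet,\Delta_\Lambda(i))\cong M(i)$. For $i\in I_+$ this holds because the complex on the left is the $C$-dual of $\RHom_\Lambda(\Delta_\Lambda(i),X_+)\cong\Delta_{C^{\op}}(i)$. Hence \eqref{model} sends $\Delta(i)$ to $\Delta_\Lambda(i)$. By uniqueness of the dual sequence it sends $\nabla(i)$ to $\nabla_\Lambda(i)$. Modules have no extensions of negative degree, so the datum is admissible by Proposition \ref{admissible}.

To prove injectivity, suppose that two cuts have isomorphic data. The quasi-isomorphisms of Lemma \ref{zigzag} induce equivalences of perfect derived categories that preserve the bimodules $\Gamma e_\bullet$, and hence the objects $\Delta(i)$. Combining them with \eqref{model} gives a triangle equivalence matching standard modules and cuts. So the two algebras with cuts are equivalent.

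To prove surjectivity, let $\fG$ be admissible with realisation $\Gamma$. Proposition \ref{admissible} and Lemma \ref{recognition} give a quasi-hereditary algebra $\Lambda$ and a standard equivalence $\per\Gamma\to\cD(\Lambda)$. By Lemma \ref{positions}, $(I_-,I_0,I_+)$ is a cut. The image $X_\bullet$ of $\Gamma e_\bullet$ is a bimodule concentrated in degree zero. It is filtered by the $\Delta(i)$ with $i\in I_\bullet$, and it is basic with $|I_\bullet|$ indecomposable summands. Moreover,
\[\RHom(X_-,\Delta(i))\cong\Delta_A(i)\ \text{ for }i\in I_-,\qquad\RHom(\Delta(i),X_+)\cong\Delta_{C^{\op}}(i)\ \text{ for }i\in I_+.\]
Thus $X_-$ is Ext-projective and $X_+$ is Ext-injective in the respective subcategories. So $(X_-,X_0,X_+)$ is the frame, and it induces the given quasi-hereditary structures on $A$ and $C$. By Proposition \ref{dualdatum}, its gluing datum is $\fG$.
\end{proof}

\begin{thm}\label{ringel}
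Let $\fG$ be the gluing datum of a cut $(I_-,I_0,I_+)$ of $\Lambda$. Then $(I_+,I_0,I_-)$ is a cut of the Ringel dual $R(\Lambda)$, and its gluing datum is $\fG^*$.
\end{thm}

\begin{proof}
Composing \eqref{model} with the equivalence in (F2) gives a standard equivalence $\per\Gamma\to\cD(R(\Lambda))$ that sends the $\nabla(i)$ to the standard modules. By Lemma \ref{positions}(ii), $(I_+,I_0,I_-)$ is a cut. Each $Y_\bullet$ is an iterated extension of the $\nabla(i)$ with $i\in I_\bullet$, and it is basic with $|I_\bullet|$ summands. By the same lemma,
\[\RHom(Y_+,\nabla(i))\cong\Delta_C(i)\ \text{ for }i\in I_+,\qquad\RHom(\nabla(i),Y_-)\cong\Delta_{A^{\op}}(i)\ \text{ for }i\in I_-.\]
As in the previous proof, the image of $(Y_+,Y_0,Y_-)$ is the frame of this cut. Proposition \ref{dualdatum} finishes the proof.
\end{proof}

The next result makes $G$ explicit and relates it to exact Borel subalgebras.

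\begin{prop}\label{explicit}
Let $\Lambda$ be basic, with a cut and its gluing datum.
\begin{enumerate}[(i)]
\item Suppose $I_0=\emptyset$. Let $e$ correspond to $I_+$, and let $T$ be the characteristic tilting module of $e\Lambda e$. As a complex of $\Lambda$-$C$-bimodules, $G$ is quasi-isomorphic to
\[\theta\colon\Lambda e\otimes_{e\Lambda e}T\longrightarrow\Hom_{e\Lambda e}(e\Lambda,T),\]
placed in degrees $0$ and $1$.
\item For an arbitrary cut, $i\in I_-$ and $j\in I_+$, there are isomorphisms
\[\Ext^m_\Lambda(\Delta(i),\Delta(j))\cong\Hom^m_{\cD(A,C)}(\Delta_A(i)\otimes_\Bbbk\Delta_{C^{\op}}(j),G).\]
If $B$ is a regular exact Borel subalgebra of an algebra equivalent to $\Lambda$, then for $m\geq1$ these spaces are isomorphic to $\Ext^m_B(L_B(i),L_B(j))$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (F1)--(F3), the target of $\theta$ is $\RHom_{e\Lambda e}(e\Lambda,T)$. It is annihilated by $\RHom_\Lambda(A,-)$, since $eA=0$. The kernel and the cokernel of $\theta$ are $A$-modules. By (F3), the natural map $\RHom_\Lambda(A,Z)\to Z$ is an isomorphism whenever the cohomology of $Z$ consists of $A$-modules. Therefore
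\[G=\RHom_\Lambda(A,X_+)\cong\RHom_\Lambda(A,\cone(\theta)[-1])\cong\cone(\theta)[-1].\]

(ii) By \eqref{model} and \eqref{adjunction}, the left hand side is the cohomology of
\[\RHom_A(\Delta_A(i),G\Lot_CM(j))\cong\RHom_A\bigl(\Delta_A(i),\RHom_{C^{\op}}(\Delta_{C^{\op}}(j),G)\bigr),\]
and adjointness gives the formula. The last claim follows from the definition of regularity \cite[Definition 3.4]{BKK20}.
\end{proof}

\begin{ex}\label{oneweight}
Let $I_0=\emptyset$ and $I_+=\{n\}$. Then $C=\Bbbk$, and $\theta$ is the non-zero map $\Delta(n)\to\nabla(n)$. So $G$ consists of the $A$-modules $\rad\Delta(n)$ and $\nabla(n)/\soc\nabla(n)$ and a class in $\Ext^2_A$ between them. This is the input of the construction by Hochschild extensions in \cite{PS88}. If also $A=\Bbbk$, then $G=\Bbbk^a\oplus\Bbbk^b[-1]$, and Ringel duality interchanges $a$ and $b$.
\end{ex}

\section{Ringel self-dual algebras}

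A quasi-hereditary algebra $\Lambda$ is \emphbf{Ringel self-dual} if it is equivalent to $R(\Lambda)$. No assumption is made on the induced permutation of the weights. We first find a cut that is respected by every self-duality.

Let $\preceq$ be the partial order on $I$ generated by the pairs $(i,j)$ with $\Ext^*_\Lambda(\Delta(i),\Delta(j))\neq0$. Every linear extension of $\preceq$ can serve as the total order of $\Lambda$. Hence, by (F1) and (F2), the partial order of $R(\Lambda)$ is contained in the opposite of $\preceq$. Applying this to $R(\Lambda)$ shows that the two are equal. Let $h(i)$ and $h'(i)$ be the maximal lengths of chains in $(I,\preceq)$ with top $i$ and with bottom $i$, respectively. The function $h-h'$ is strictly increasing, so the following partition is a cut.

\begin{defn}
The \emphbf{canonical cut} of $\Lambda$ is given by
\[I_-=\{i\mid h(i)<h'(i)\},\qquad I_0=\{i\mid h(i)=h'(i)\},\qquad I_+=\{i\mid h(i)>h'(i)\}.\]
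\end{defn}

Equivalences preserve the canonical cut, and the canonical cut of $R(\Lambda)$ is $(I_+,I_0,I_-)$. If $\preceq$ is total, then $I_0$ is empty or consists of the middle weight.

The next definition involves only the lower and the middle weights.

\begin{defn}\label{lagrangian}
Let $A$ be a basic quasi-hereditary algebra with an automorphism $\nu$ that permutes the standard modules, and let $\sigma$ be an automorphism of $S=\Bbbk^r$. For $X\in\cD(A,A)$ put $X^\dagger={}_\nu D(X[2])$. Let $U\in\cD^{[0,1]}(A,S)$, and put
\[V={}_\sigma D(U[1]),\qquad K=U\otimes_SV.\]
Suppose given an isomorphism $f$ from $U$ to ${}_\nu D(V[1])_\sigma\cong{}_\nu U_{\sigma^2}$. It induces an isomorphism
\[\varphi=f\otimes1\colon K\longrightarrow{}_\nu D(V[1])_\sigma\otimes_S{}_\sigma D(U[1])=K^\dagger.\]
A \emphbf{Lagrangian} is a morphism $\ell\colon L\to K$ with $L\in\cD^{\leq2}(A,A)$ for which there is an exact triangle
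\[L\xrightarrow{\ \ell\ }K\xrightarrow{\ \ell^\dagger\circ\varphi\ }L^\dagger\longrightarrow L[1].\]
Its \emphbf{associated gluing datum} is $(A,S,A,U,V,L^\dagger,\ell^\dagger\circ\varphi)$.
\end{defn}

The associated datum is admissible, since $L\in\cD^{\leq2}$ implies $L^\dagger\in\cD^{\geq0}$. By Theorem \ref{gluing} it defines a quasi-hereditary algebra. We can now prove the main result.

\begin{thm}\label{main}
For a quasi-hereditary algebra $\Lambda$ the following statements are equivalent:
\begin{enumerate}[(1)]
\item $\Lambda$ is Ringel self-dual.
\item The gluing datum of the canonical cut of $\Lambda$ is isomorphic to its dual.
\item For some cut of $\Lambda$, the gluing datum is isomorphic to the datum associated with a Lagrangian.
\end{enumerate}
In (3) one can take the canonical cut. Every Lagrangian arises from a Ringel self-dual algebra in this way, and it determines that algebra up to equivalence.
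\end{thm}

\begin{proof}
An equivalence between $\Lambda$ and $R(\Lambda)$ sends $(I_-,I_0,I_+)$ to $(I_+,I_0,I_-)$, where $(I_-,I_0,I_+)$ is the canonical cut. Hence (1) implies (2), by Theorems \ref{gluing} and \ref{ringel}.

Assume (2). The isomorphism $\fG\to\fG^*$ consists of algebra isomorphisms $\alpha\colon A\to C$, $\sigma\colon S\to S$, $\gamma\colon C\to A$ and isomorphisms
\[f\colon U\to{}_\alpha D(V[1])_\sigma,\qquad g\colon V\to{}_\sigma D(U[1])_\gamma,\qquad h\colon G\to{}_\alpha D(L[2])_\gamma.\]
Use $\gamma$ to identify $C$ with $A$. Then $\alpha$ becomes an automorphism $\nu$ of $A$ that permutes the standard modules. Next, use $g$ to identify $V$ with ${}_\sigma D(U[1])$. Now $f$ is as in Definition \ref{lagrangian}, and $h$ is an isomorphism $G\to L^\dagger$ with $h\circ\mu=\ell^\dagger\circ\varphi$. Replacing $G$ by $L^\dagger$ in the triangle of Definition \ref{datum} shows that $\ell$ is a Lagrangian, and that $\fG$ is isomorphic to its associated datum. So (3) holds for the canonical cut.

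Finally, let $\fG$ be associated with a Lagrangian $\ell$. The triangle in Definition \ref{lagrangian} can be used to form the dual, which gives
\[\fG^*=(A,S,A,D(V[1]),D(U[1]),D(L[2]),D(\ell[2])).\]
The algebra isomorphisms $(\nu,\sigma,1)$ and the bimodule isomorphisms $(f,1,1)$ define an isomorphism $\fG\to\fG^*$. By Theorems \ref{gluing} and \ref{ringel}, the algebra defined by $\fG$ is equivalent to its Ringel dual. This shows that (3) implies (1), and it proves the last claim.
\end{proof}

By Remark \ref{twopart}, the result takes a simple form when there are no middle weights.

\begin{cor}\label{even}
Suppose that the canonical cut of $\Lambda$ has $I_0=\emptyset$. Then $\Lambda$ is Ringel self-dual if and only if $C$ can be identified with $A$, as a quasi-hereditary algebra, in such a way that
\[G\cong{}_\nu D(G[1])\]
for an automorphism $\nu$ of $A$ permuting the standard modules. Conversely, for every basic quasi-hereditary algebra $A$, each $G\in\cD^{[0,1]}(A,A)$ with this property defines a Ringel self-dual algebra.
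\end{cor}

For the rest of this section let $\Bbbk$ be algebraically closed and let the weights be $1<\dots<n$. We call $\Lambda$ \emphbf{Ringel self-dual for this order} if some equivalence with $R(\Lambda)$ sends each weight $i$ to $i'=n+1-i$. If $\preceq$ is total, this is the same as being Ringel self-dual. Lagrangians with $\nu=1$ and $r\leq1$ give algebras that are Ringel self-dual for the order chosen before Proposition \ref{admissible}.

The \emphbf{Euler matrix} $\chi$ of $\Lambda$ has entries $\chi_{ij}=\sum_m(-1)^m\dim\Ext^m_\Lambda(\Delta(i),\Delta(j))$. It is upper unitriangular. Since $[\Delta(j)]=\sum_i\chi_{ij}[\nabla(i)]$ in the Grothendieck group, it is determined by the decomposition numbers of the standard and the costandard modules. Let $J$ be the permutation matrix of $i\mapsto i'$.

\begin{lem}\label{orthogonal}
If $\Lambda$ is Ringel self-dual for its order, then $\chi^tJ\chi=J$.
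\end{lem}

\begin{proof}
Write $[\nabla(i)]=\sum_jc_{ij}[\Delta(j)]$. Pairing with $\nabla(j)$ on the right shows that $c$ is the Euler matrix of the costandard modules, and hence of $R(\Lambda)$. Pairing with the standard modules on the left gives $c\chi^t=1$. Self-duality gives $\chi=JcJ$, and the claim follows.
\end{proof}

Suppose $n=2m+1$, and list the weights as $1,\dots,m,\ m+1,\ 1',\dots,m'$. Multiplying out block matrices shows that
\begin{equation}\label{blocks}
\chi=\begin{pmatrix}a&u&w\\0&1&v\\0&0&b\end{pmatrix}\ \text{ satisfies }\chi^tJ\chi=J\iff
\begin{cases}b=(a^t)^{-1},\\ v=-x^t,\\ z+z^t=-xx^t,\end{cases}
\end{equation}
where $x=a^{-1}u$ and $z=a^{-1}w$. Comparing diagonal entries in the last equation shows that all entries of $x$ are even. For $n=2m$ the same description holds with the middle row and column deleted and with $x=0$.

\begin{thm}\label{halves}
Let $\Bbbk$ be algebraically closed.
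\begin{enumerate}[(i)]
\item Every quasi-hereditary algebra with weights $1<\dots<m$ is equivalent to the quotient, belonging to these weights, of an algebra with $2m$ weights that is Ringel self-dual for its order.
\item Let $\Lambda'$ be quasi-hereditary with weights $1<\dots<m+1$. Then $\Lambda'$ is equivalent to the corresponding quotient of an algebra with $2m+1$ weights that is Ringel self-dual for its order if and only if
\[[\Delta(m+1):L(i)]\equiv[\nabla(m+1):L(i)]\pmod2\qquad\text{for all }i\leq m.\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $A$ be the basic version of the given algebra. For any $A$-$A$-bimodule $H$, the complex $G=H\oplus DH[-1]$ is isomorphic to $D(G[1])$. Apply Corollary \ref{even}.

(ii) By Theorem \ref{gluing}, $\Lambda'$ corresponds to a triple $(A,\Bbbk,U)$ with $U\in\cD^{[0,1]}(A)$. By Example \ref{oneweight}, $[U]=[\Delta(m+1)]-[\nabla(m+1)]$. So the congruences say that $[U]$ is divisible by $2$ in the Grothendieck group of $A$. Let $\Lambda$ have $2m+1$ weights, and cut it at the middle weight. By (F3) and Theorem \ref{gluing}, its quotient with weights $1,\dots,m+1$ is equivalent to $\Lambda'$ precisely when its gluing datum contains $A$ and $U$, up to isomorphism.

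Suppose that such a $\Lambda$ is Ringel self-dual for its order. In \eqref{blocks}, the vector $x$ lists the coordinates of $[U]$ in the basis of standard modules. It is even by Lemma \ref{orthogonal}. This proves necessity.

Conversely, suppose that $[U]$ is divisible by $2$. We construct a Lagrangian with $S=\Bbbk$ and $\nu=1$, taking for $f$ the biduality isomorphism. Represent $U$ by a complex $U^0\to U^1$ of $A$-modules. Then $K$ has the terms
\[K^0=U^0\otimes DU^1,\qquad K^1=\End_\Bbbk(U^0)\oplus\End_\Bbbk(U^1),\qquad K^2=U^1\otimes DU^0.\]
The map $\varphi$ is an isomorphism of complexes. It pairs $K^0$ perfectly with $K^2$. On $K^1$ it is the orthogonal sum of the two trace forms, each multiplied by a sign.

Choose bases of $U^0$ and $U^1$ adapted to composition series. As $A$ is basic, it acts by upper triangular matrices. Let $\mathfrak n\subseteq\mathfrak b\subseteq K^1$ consist of the pairs of strictly upper triangular and of upper triangular matrices, respectively. Both are subbimodules, and $\mathfrak b=\mathfrak n^\perp$. The diagonal matrix units form an orthogonal basis of $\mathfrak b/\mathfrak n$, and the form takes the value $\pm1$ on each of them. Each spans a bimodule $L(i)\otimes DL(i)$. For given $i$ there are $[U^0:L(i)]+[U^1:L(i)]$ of these, which is an even number. Group the basis vectors into pairs with the same $i$, and choose an isotropic line in the span of each pair. Let $N$ be the preimage in $\mathfrak b$ of the sum of these lines. Then $N$ is a subbimodule of $K^1$ with $N^\perp=N$.

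Let $L$ be the subcomplex $0\to N\to K^2$ of $K$, and let $\ell$ be the inclusion. The sequence
\[0\longrightarrow L\xrightarrow{\ \ell\ }K\xrightarrow{\ \ell^\dagger\circ\varphi\ }L^\dagger\longrightarrow0\]
is exact in each degree, and $L\in\cD^{\leq2}$. So $\ell$ is a Lagrangian, and Theorem \ref{main} provides the required algebra.
\end{proof}

The congruences hold automatically when $\Lambda'$ has a duality fixing the simple modules. We next show that Lemma \ref{orthogonal} is the only constraint on the Euler matrix.

\begin{thm}\label{euler}
Let $\Bbbk$ be algebraically closed. An upper unitriangular integer matrix $\chi$ is the Euler matrix of an algebra that is Ringel self-dual for its order if and only if $\chi^tJ\chi=J$.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{orthogonal}. For sufficiency, note first that every upper unitriangular integer matrix is the Euler matrix of some quasi-hereditary algebra. This follows by adding one maximal weight at a time, using Theorem \ref{gluing}. Indeed, every class in the Grothendieck group of $A$ is represented by an object of $\cD^{[0,1]}(A)$, and by (F1) this class can be chosen to produce any given new column.

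Let $\chi$ satisfy the equations in \eqref{blocks}, and choose $A$ with Euler matrix $a$. If $n$ is odd, choose $U\in\cD^{[0,1]}(A)$ whose class has coordinates $x$ in the basis of standard modules. As $x$ is even, the proof of Theorem \ref{halves} gives a Lagrangian $\ell\colon L\to K$ with $\nu=1$. If $n$ is even, take $S=0$ and $L=0$. In either case we obtain an algebra that is Ringel self-dual for its order. Its Euler matrix satisfies \eqref{blocks} with the prescribed $a$ and $x$, and with some matrix $z_0$ in place of $z$. The difference $z-z_0$ is a skew-symmetric integer matrix. So it is a sum of matrices $E_{qp}-E_{pq}$, where the $E_{pq}$ are the matrix units.

For weights $p,q$ of $A$ put
\[H=\Delta_A(p)\otimes_\Bbbk D\Delta_A(q),\qquad L'=H[-2]\oplus DH[-1].\]
Then $L'\in\cD^{\leq2}$ and $L'^\dagger\cong DH\oplus H[-1]\cong L'[1]$. Hence $(\ell,0)\colon L\oplus L'\to K$ is again a Lagrangian. It has the same $A$ and $U$, and the class of $G$ has changed by $[DH]-[H]$. By (F1), the Euler characteristic of $\RHom(\Delta_A(i)\otimes\Delta_{A^{\op}}(j),H)$ is $a_{ip}\delta_{jq}$. Also $DH\cong\Delta_A(q)\otimes D\Delta_A(p)$. By Proposition \ref{explicit}(ii), the block $w$ has therefore changed by $a(E_{qp}-E_{pq})$, and $z_0$ by $E_{qp}-E_{pq}$. Repeating this step produces $z$.
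\end{proof}

\begin{rmk}
Let $(B,W)$ be a directed bocs. By \cite{KKO14}, its left algebra is Morita equivalent to the Ringel dual of its right algebra. So Theorem \ref{main} decides when these two algebras are equivalent as quasi-hereditary algebras. By Theorem \ref{halves}(i), this happens for some bocs whose lower half has any prescribed category $\cF(\Delta)$. This contrasts with the rigidity of the Frobenius condition found in \cite{BCKK26}.
\end{rmk}

We end with the case of three weights and with two non-instances.

\begin{ex}\label{pencil}
Let $A=S=C=\Bbbk$. An admissible gluing datum amounts to graded vector spaces $U$, $V$ and $Q=\coker\mu$, each in degrees $0$ and $1$, and a graded subspace $N=\ker\mu\subseteq U\otimes V$. By Theorem \ref{gluing}, these data classify the quasi-hereditary algebras with weights $1<2<3$. By Theorem \ref{ringel}, Ringel duality acts by
\[(U,V,Q,N)\longmapsto\bigl(D(V[1]),\ D(U[1]),\ D(Q[1]),\ N^\perp\bigr).\]
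\begin{enumerate}[(i)]
\item If $U$ is one-dimensional, the algebra is never Ringel self-dual for this order. This is the parity obstruction of Theorem \ref{halves}(ii).
\item Let $U=\Bbbk^2$ and $V=\Bbbk^2[-1]$, with bases $u_1,u_2$ and $v_1,v_2$, and let $Q=0$. Then $\preceq$ is total. Consider
\[N_1=\langle u_1\otimes v_1,\ u_2\otimes v_2\rangle,\qquad N_2=U\otimes v_1.\]
The space $N_1^\perp=\langle v_2^*\otimes u_1^*,\ v_1^*\otimes u_2^*\rangle$ has the same form as $N_1$. So the first algebra is Ringel self-dual. The space $N_2^\perp=v_2^*\otimes D(U[1])$ is the tensor product of a line in the first factor with the whole second factor, whereas $N_2$ has the opposite shape. So the second algebra is not Ringel self-dual. Nevertheless, for all $i$, $j$ and $m$, the two algebras have the same dimensions of $\Ext^m(\Delta(i),\Delta(j))$ and of $\Ext^m(\nabla(i),\nabla(j))$.
\end{enumerate}
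\end{ex}

\end{document}
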